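# Algorithms for Minimum Cut Problems on Graphs of Bounded Mim-Width

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Min-UnCut, Minimum Bisection and, more generally, the minimization version of Unique Games over a fixed alphabet. We obtain a randomized polynomial-time approximation scheme for these problems on every graph that is given with a decomposition of bounded mim-width. This includes interval, permutation, circular-arc and convex graphs. Recent schemes for maximization on interval graphs have an error proportional to the number of edges. Our error is proportional to the number of constraints that an optimal solution violates, which can be far smaller.

## 1 Introduction

In Min-UnCut we two-color the vertices of a graph so as to minimize the number of monochromatic edges. In Minimum Bisection we split the vertices into two equal parts so as to minimize the number of edges between them. On general graphs, the classical algorithms have ratios $O(\sqrt{\log n})$ [2] and $O(\log n)$ [17], respectively. In this work we consider these problems on graphs of bounded *mim-width*, a family that contains many standard intersection graphs [6].

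There are good reasons to look at this family. Max-Cut, and hence Min-UnCut, is NP-hard already on interval graphs [1] and on permutation graphs [11]. The approximability of Max-Cut on interval graphs was settled only recently [3, 9]. Those results do not approximate Min-UnCut: if a graph with $m$ edges is almost bipartite, an error of $\varepsilon m$ swamps the optimum. We know of no earlier constant-factor approximation for Min-UnCut or Minimum Bisection even on interval graphs.

Relative error raises three difficulties. First, these graphs can contain both large cliques and narrow bottlenecks, so neither density nor small separators can be assumed. Second, a vertex can have its edges spread over $\log n$ levels of the decomposition, and remembering something about every level leads to quasi-polynomial time. Third, sampling the levels is dangerous. If a heavy cut looks cheap with even a tiny probability, an optimizer can search a large graph for the place where this happens.

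### 1.1 Our Contributions

An instance of $q$-MUG (minimum unique games) consists of:

- a simple graph $G=(V,E)$ on $n$ vertices;
- a permutation $\pi_{uv}$ of $[q]$ for each edge, with $\pi_{vu}=\pi_{uv}^{-1}$;
- nonnegative rational costs $h_u(a)$ for $u\in V$ and $a\in[q]$;
- a vector $k$ of $q$ nonnegative integers with sum $n$.

A labeling $x:V\to[q]$ is *feasible* if it uses each label $a$ exactly $k_a$ times. It *violates* the edge $uv$ if $x_v\ne\pi_{uv}(x_u)$. Let $\mathrm{viol}(x)$ be the number of violated edges. The goal is to minimize
$$\mathrm{cost}(x)=\mathrm{viol}(x)+\sum_u h_u(x_u)$$
over feasible labelings. Let $\mathrm{opt}$ be the minimum.

**Theorem 1.** *Let $q\ge2$ and $0<\varepsilon\le1$. Given an instance of $q$-MUG and a branch decomposition of mim-width at most $w_0\ge1$, a randomized algorithm returns a feasible labeling $x$ with*
$$\mathbb E\,\mathrm{cost}(x)\le(1+\varepsilon)\,\mathrm{opt}.$$
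*Its expected running time is $n^{(qw_0/\varepsilon)^{O(w_0)}}$ times a polynomial in the input length.*

Since $\mathrm{cost}(x)\ge\mathrm{opt}$, repetition gives ratio $1+2\varepsilon$ with high probability. We can also try every vector $k$. This gives approximation schemes for Min-UnCut, Minimum Bisection, uniform Sparsest Cut, Multiway Cut with a fixed number of terminals, and minimum unsatisfiability of two-variable equations modulo 2. The scheme for Min-UnCut also implies one for Max-Cut.

For interval, permutation, circular-arc, circular permutation and convex graphs, a decomposition of constant mim-width can be computed in polynomial time [6]. On these classes no decomposition needs to be supplied.

Our algorithm has three parts. First, we find polynomially many *predictions* of the labels in each part of the decomposition, among which are some that follow an optimal solution closely. We pay the exact cost of the predicted labels, so approximation is needed only where a prediction changes. Second, we write the interaction across each cut as a two-player game with polynomially many moves. Third, we remember only a random sample of the earlier moves, and we charge each change of prediction for the observed imbalance of that sample.

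### 1.2 Related Work

Ahn, DeHaan, Kim and Lee [4] beat the Goemans–Williamson ratio for Max-Cut on interval graphs. Ahmadzadeh and Alimi [3] gave an efficient approximation scheme for that problem. DeHaan and Lee [9] gave a scheme for Max-2-CSPs over bounded alphabets on interval graphs and on graphs of bounded rank-width. Both families have bounded mim-width. These guarantees are relative to the number of satisfied constraints.

For minimization, Karpinski and Schudy [14] gave schemes for dense instances of a class of problems that includes Unique Games. As in their work, we use sampling as in [5] and pay for approximation only at vertices whose labels are in doubt. Garg and Mömke [13] gave a quasi-polynomial scheme for gapless minimum error correction. When its two haplotypes are required to be complementary, that problem is 2-MUG on a convex graph. Randomized rounding inside width-based dynamic programs is due to Lampis [15].

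We use two techniques that appear in the work of Chierichetti et al. [8] on low-rank approximation. One is the choice of a basis of maximum determinant. The other is an exchange argument, which shows that a random member of a sample is rarely among its few essential members. We use the latter in the form known as backwards analysis [18].

Some restrictions in Theorem 1 are needed. Cliques have mim-width one, so allowing edge weights or arbitrary constraints would encode Min-UnCut on all graphs. That problem is NP-hard to approximate within any constant [16].

## 2 Background

For $X\subseteq V$, let $\mathrm{mim}(X)$ be the size of a largest induced matching in the bipartite graph formed by the edges between $X$ and $V\setminus X$. A *branch decomposition* is a tree of maximum degree three whose leaves are the vertices of $G$. Each tree edge splits $V$ into some $X$ and its complement. The *mim-width* of the decomposition is the largest $\mathrm{mim}(X)$ that arises in this way.

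Put $w=5w_0$ and $L=\lceil\log_2n\rceil$, and assume $n\ge2$. We start with a standard balancing argument (compare [7]).

**Lemma 2.** *In polynomial time we can find a rooted binary tree of depth $H=O(\log n)$ with leaf set $V$, such that the leaves below any node form a set $X$ with $\mathrm{mim}(X)\le w$.*

*Proof.* Suppress the nodes of degree two, and split the decomposition tree recursively into subtrees. To split a subtree at a node, delete the edges at that node one at a time.

If a subtree has at most two boundary edges, split it at a centroid. The pieces have at most half its size and at most three boundary edges. If it has three boundary edges, split it at the median of their three endpoints in the subtree. The pieces with more than one node then have at most two boundary edges.

This gives a binary recursion of depth $O(\log n)$ in which every subtree has at most five boundary edges. An induced matching leaving a subtree splits into one induced matching for each boundary edge, so its size is at most $5w_0$. Finally, discard empty sets and suppress nodes with one child. ∎

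We identify each node of this tree with its vertex set. For a non-root node $X$ with sibling $X'$, and for $u\in X$, let
$$d_X(u)=|N(u)\cap X'|,\qquad D_X(u)=|N(u)\setminus X|=\sum_{Z\supseteq X}d_Z(u).$$
Here and below, $Z\supseteq X$ ranges over non-root nodes. For $0\le i\le L$, the *block* $B_{X,i}$ consists of the $u\in X$ with $2^i\le d_X(u)<2^{i+1}$.

We will use the following observation from [6].

**Lemma 3.** *If $X$ is a node and $S\subseteq X$, then $N(S)\setminus X=N(S')\setminus X$ for some $S'\subseteq S$ with $|S'|\le w$.*

*Proof.* Take $S'$ minimal. Each of its vertices has a private neighbor outside $X$, and these edges form an induced matching. ∎

A *field* on $X$ gives each $u\in X$ a vector $g_u\in[0,d_X(u)]^q$. We write $\langle g,x\rangle=\sum_{u\in X}g_u(x_u)$.

For labelings $x$ of $X$ and $y$ of $X'$, let $\mathrm{viol}(x,y)$ be the number of violated edges between $X$ and $X'$. The labeling $y$ induces a field $F(y)$ on $X$, where $F(y)_u(a)$ counts the edges from $u$ to $X'$ that are violated if $u$ gets label $a$. Thus
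$$\mathrm{viol}(x,y)=\langle F(y),x\rangle=\langle F(x),y\rangle .$$
These notions extend linearly to *fractional* labelings, which give each vertex a distribution on $[q]$. We write $\langle g,x-b\rangle$ for $\langle g,x\rangle-\langle g,b\rangle$.

Throughout, $\eta=1/\lceil3000/\varepsilon\rceil$.

## 3 A polynomial-size family of predictions

A *prediction* for a node $X$ is a labeling $b^X$ of $X$. Suppose that every node has one. The predictions at the leaves then define a labeling $x$ of $V$.

Fix $u$, and let $V=X_0\supset X_1\supset\dots\supset X_J=\{u\}$ be its path in the tree. We abbreviate $b_j=b^{X_j}_u$, $d_j=d_{X_j}(u)$ and $D_j=D_{X_j}(u)$. Index $j$ is a *change* if $1\le j<J$ and $b_j\ne b_{j+1}$. Define
$$\Pi_u=\sum_{\text{changes }j}D_j,\qquad \Pi=\sum_u\Pi_u .$$

For a labeling $\xi$ of $X$, possibly fractional, let
$$\mu(\xi,b)=\sum_{u\in X}d_X(u)\Pr[\xi_u\ne b_u].$$
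If $b_i\ne x_u$, then $i$ is at most the last change of $u$. Hence
$$\sum_{X\ne V}\mu(x|_X,b^X)\le\Pi. \tag{1}$$

**Lemma 4.** *In expected time $n^{O(qw)}$ we can sample a family $\mathcal B_X$ of $n^{O(qw)}$ predictions for each node $X$, with the following property. For every fixed labeling $x$, there are predictions $b^X\in\mathcal B_X$ that agree with $x$ at the leaves and satisfy $\mathbb E\,\Pi\le96\,\mathrm{viol}(x)$.*

*Proof.* Draw three independent random orders of $V$. The *pivots* of $u$ at $X$ are the first vertices of $N(u)\setminus X$ in the three orders. A pivot $v$ with label $a$ suggests the label $\pi_{vu}(a)$ to $u$. We predict the majority suggestion, or the first suggestion if all three differ. A vertex with no pivots is predicted to have label 1.

Let $\mathcal B_X$ consist of the predictions obtained from all labelings of the pivots at $X$. At a leaf, we instead allow all $q$ labels.

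*Size.* Fix $X$ and one order, and let $z_1,z_2,\dots$ list $V\setminus X$ in that order. The vertex $z_t$ is a pivot exactly when it is the only neighbor of some $u\in X$ in $\{z_1,\dots,z_t\}$. At most $w$ members of this set have such a private neighbor, since the corresponding edges form an induced matching. Given $z_{t+1},z_{t+2},\dots$, the vertex $z_t$ is uniform in this set, so it is a pivot with probability at most $w/t$. The set $Q$ of pivots therefore satisfies
$$\mathbb E\,q^{|Q|}\le\prod_{t\le n}(1+qw/t)\le(en)^{qw}.$$
There are fewer than $2n$ nodes. So with probability at least $1/2$, every node has at most $4n(en)^{3qw}$ labelings of its pivots. We redraw the orders until this holds, which at most doubles $\mathbb E\,\Pi$.

*Quality.* Label the pivots and the leaves by $x$, and consider the unconditioned orders. Fix $u$. Let $\kappa_j$ count the violated edges from $u$ to $V\setminus X_j$, and let $\kappa=\kappa_J$. Only indices with $D_j>0$ contribute to $\Pi_u$. For such $j<J$, a wrong prediction requires two wrong suggestions, so
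$$\Pr[b_j\ne x_u]\le3(\kappa_j/D_j)^2 .$$
The index $j=J-1$ thus contributes at most $3\kappa$ to $\mathbb E\,\Pi_u$. A change at a smaller $j$ can happen in two ways.

In the first case, $b_j\ne x_u$ and some pivot is replaced. Given the three old pivots, a replacement has probability at most $3d_{j+1}/D_{j+1}$. Summation by parts bounds the total contribution by
$$9\sum_j\kappa_j^2\Big(\frac1{D_j}-\frac1{D_{j+1}}\Big)\le9\sum_j\frac{\kappa_j^2-\kappa_{j-1}^2}{D_j}\le18\kappa .$$

In the second case, $b_j=x_u$ and some new pivot makes a wrong suggestion. This has probability at most $3(\kappa_{j+1}-\kappa_j)/D_{j+1}$, so the total contribution is at most $3\kappa$.

Hence $\mathbb E\,\Pi_u\le24\kappa$. Summing over $u$ gives $48\,\mathrm{viol}(x)$, and conditioning gives the claimed bound. ∎

## 4 A polynomial-size game for one cut

In this section we approximate the fields $F(y)$ by a short list, and then use the list to separate the two sides of a cut.

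### 4.1 The existence of a short list of fields

We first need a form of the weak regularity lemma [12].

**Lemma 5.** *Let $A$ be an $R\times N$ matrix with entries in $\{0,1\}$, and let $0<\zeta<1$ be rational. In time $(RN)^{\mathrm{poly}(1/\zeta)}$ we can list $2^{\mathrm{poly}(1/\zeta)}$ vectors such that, for every $z\in\{0,1\}^N$, one of them is within $\ell_1$-distance $2\zeta RN$ of $Az$.*

*Proof.* Start with $\tilde A=A$. While some nonzero row $e$ of $\tilde A$ has $\|\tilde Ae\|^2\ge\zeta^4RN\|e\|^2$, project all rows onto the orthogonal complement of $e$. Each step decreases $\|\tilde A\|_F^2$ by at least $\zeta^4RN$, so there are at most $\zeta^{-4}$ steps. At the end,
$$\|\tilde A\|_{\mathrm{op}}^4\le\|\tilde A\tilde A^T\|_F^2=\sum_e\|\tilde Ae\|^2\le\zeta^4(RN)^2 .$$
Hence $\|\tilde Az\|_1\le\zeta RN$.

The matrix $A-\tilde A$ has rank $t\le\zeta^{-4}$. Its rows are projections of rows of $A$, so the entries of $(A-\tilde A)z$ lie in $[-N,N]$. Express its rows in a basis of their span, and choose $t$ rows whose determinant is largest in absolute value. By Cramer's rule, as in [8, Lemma 2], every row is a combination of these with coefficients in $[-1,1]$. Rounding the $t$ corresponding entries of $(A-\tilde A)z$ to multiples of $\zeta N/t$ therefore determines every entry to within $\zeta N$. We list all possible outcomes. ∎

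An additive error is too large when few edges are violated, so we need a finer notion. For $u\in X$, let $\iota_{u,a}\in\mathbb R^q$ equal $0$ at $a$ and $d_X(u)$ elsewhere. This is the field at $u$ when all its neighbors in $X'$ suggest $a$. Define
$$\omega(g,b)=\sum_{u\in X}\|g_u-\iota_{u,b_u}\|_\infty,\qquad \mathrm{exc}(f,g)=\sum_{u\in X}\big(\|f_u-g_u\|_\infty-\eta\,d_X(u)\big)_+ .$$
For every labeling $b$ and every fractional labeling $\xi$,
$$|\langle f-g,\xi-b\rangle|\le2\eta\,\mu(\xi,b)+2\,\mathrm{exc}(f,g). \tag{2}$$

**Definition 6.** A field $g$ on $X$ *fits* a labeling $y$ of $X'$ if, for every labeling $b$ of $X$,
$$\mathrm{exc}(F(y),g)\le\eta\,\mathrm{viol}(b,y)\qquad\text{and}\qquad\omega(g,b)\le5\,\mathrm{viol}(b,y).$$

**Lemma 7.** *For each block we can compute a list of at most $K$ fields on that block, where $\log K=(qw/\eta)^{O(w)}$, with the following property. Let $\mathcal N_X$ be the product of the lists of the blocks of $X$. For every labeling $y$ of $X'$ we can find a member of $\mathcal N_X$ that fits $y$. The time is $n^{(qw/\eta)^{O(w)}}$.*

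*Proof.* Fix $B=B_{X,i}$, and write $N'(u)=N(u)\cap X'$. By Lemma 3, the sets $N'(u)$ with $u\in B$ have a union of size at most $w2^{i+1}$.

*Clusters.* Let $\alpha=\eta/12$. Choose a maximal set of centers in $B$ whose sets $N'(u)$ pairwise differ in more than $\alpha2^i$ elements. Assign each vertex of $B$ to a center within this distance.

We bound the number $z$ of centers by Dudley's argument [10]. With positive probability, a random sample of $t=\lceil(4w/\alpha)\ln z\rceil$ elements of the union distinguishes all the centers. The sets $N'(u)$ have VC-dimension at most $w$, because a shattered set yields an induced matching. The Sauer–Shelah lemma gives $z\le(t+1)^w$, and so $z=(w/\eta)^{O(w)}$.

*A list for one cluster.* Let $C$ be a cluster, let $e_C=\sum_{u\in C}d_X(u)$, and let $\delta=\eta/72$. Consider the matrix with rows $(u,a)$ for $u\in C$, and columns $(v,a')$ for $v\in N(C)\cap X'$. An entry is 1 if $uv$ is an edge violated by $(a,a')$. This matrix has at most $2q^2w\,e_C$ entries, and it maps the indicator vector of $y$ to $F(y)|_C$.

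Apply Lemma 5 with $\zeta=\eta\delta/(4q^2w)$, and clip the results to the ranges $[0,d_X(u)]$. For every $y$, some listed field $\bar g$ satisfies
$$\sum_{u\in C}\|\bar g_u-F(y)_u\|_\infty\le\eta\delta\,e_C. \tag{3}$$
For each listed $\bar g$ we add one more field. Let $\hat x_u$ minimize $\bar g_u$. Let $\hat y_v$ be a label that $\hat x$ suggests most often to $v$ along the edges from $C$. We add $F(\hat y)|_C$.

Put $m_C=\sum_{u\in C}\min_aF(y)_u(a)$. We claim that the list contains a field $\tilde g$ with
$$\sum_{u\in C}\theta_u\le\eta\,m_C,\qquad\text{where }\ \theta_u=\big(\|\tilde g_u-F(y)_u\|_\infty-\tfrac\eta3d_X(u)\big)_+ . \tag{4}$$
If $m_C>\delta e_C$, this follows from (3).

Otherwise, (3) shows that $(\hat x,y)$ violates at most $3\delta e_C$ edges at $C$. Call $v$ *bad* if $\hat y_v\ne y_v$. At least half of the edges from a bad vertex to $C$ are violated, so at most $6\delta e_C$ edges join $C$ to bad vertices. Some $u\in C$ thus has at most $12\delta2^i$ bad neighbors. Any two sets $N'(u)$ in $C$ differ in at most $2\alpha2^i$ elements. So every $u\in C$ has at most $(12\delta+2\alpha)2^i=\eta2^i/3$ bad neighbors. Hence $\tilde g=F(\hat y)|_C$ has $\theta_u=0$ for all $u\in C$, which proves the claim.

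*Rounding.* For each listed $\tilde g$ and each $u$, set $g_u=\iota_{u,a}$ if $\|\tilde g_u-\iota_{u,a}\|_\infty\le\frac{2\eta}3d_X(u)$ for some $a$. Such an $a$ is unique. Otherwise set $g_u=\tilde g_u$. The list of $B$ is the product of the rounded lists of its clusters.

Given $y$, choose in each cluster the field that minimizes the left side of (4). Then, for every $b$,
$$\mathrm{exc}(F(y),g)\le\sum_u\theta_u\le\eta\,\mathrm{viol}(b,y).$$
For the second condition, suppose $g_u\ne\iota_{u,b_u}$. Then $\tau=\|\tilde g_u-\iota_{u,b_u}\|_\infty$ exceeds $\frac{2\eta}3d_X(u)$. Since $\|F(y)_u-\iota_{u,b_u}\|_\infty=F(y)_u(b_u)$, we get $F(y)_u(b_u)\ge\tau/2-\theta_u$. Thus
$$\|g_u-\iota_{u,b_u}\|_\infty\le2\tau\le4\big(F(y)_u(b_u)+\theta_u\big).$$
Summing over $u$ gives $\omega(g,b)\le(4+4\eta)\,\mathrm{viol}(b,y)$. ∎

Note that $|\mathcal N_X|\le K^{L+1}$, which is polynomial in $n$.

### 4.2 Separating the two sides

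Let $X$ and $Y$ be the left and right children of a node, with predictions $b$ and $b'$. The algorithm will label $X$ first, using a forecast $g\in\mathcal N_X$ of the field that $Y$ will exert. It will then label $Y$, using a field $g'\in\mathcal N_Y$ that fits the labels actually given to $X$. The following charge corrects for a false forecast:
$$\ell(b,b',g,g')=\mathrm{viol}(b,b')+\eta\,\omega(g,b)+\max_\xi\Big\{\langle F(b')-g,\xi-b\rangle-2\eta\,\mu(\xi,b)-2\,\mathrm{exc}(F(\xi),g')\Big\}.$$
Here $\xi$ ranges over the fractional labelings of $X$. The maximum is the value of a linear program.

**Lemma 8.** *For labelings $x$ of $X$ and $y$ of $Y$, put*
$$\Lambda=\ell(b,b',g,g')+\langle g,x-b\rangle+\langle g',y-b'\rangle,\qquad\bar\mu=\mu(x,b)+\mu(y,b').$$

*(a) If $g'$ fits $x$, then $\Lambda-\eta\,\omega(g,b)-\eta\,\omega(g',b')\ge(1-9\eta)\,\mathrm{viol}(x,y)-7\eta\bar\mu$.*

*(b) If $g$ fits $y$, then $\Lambda\le(1+9\eta)\,\mathrm{viol}(x,y)+7\eta\bar\mu$ for every $g'$.*

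*Proof.* (a) Take $\xi=x$, and use (2) to replace $g'$ by $F(x)$. Since
$$\mathrm{viol}(b,b')+\langle F(b'),x-b\rangle+\langle F(x),y-b'\rangle=\mathrm{viol}(x,y),$$
we obtain
$$\Lambda-\eta\,\omega(g,b)\ge\mathrm{viol}(x,y)-2\eta\bar\mu-4\,\mathrm{exc}(F(x),g').$$
Now use $\mathrm{exc}(F(x),g')\le\eta\,\mathrm{viol}(x,y)$ and $\omega(g',b')\le5\,\mathrm{viol}(x,b')\le5(\mathrm{viol}(x,y)+\bar\mu)$.

(b) Let $\xi$ attain the maximum. Use (2) to replace both occurrences of $g$ in the linear terms by $F(y)$, and to replace $g'$ by $F(\xi)$. The two subtracted terms in the maximum cancel the errors that involve $\xi$. By bilinearity,
$$\mathrm{viol}(b,b')+\langle F(b')-F(y),\xi-b\rangle+\langle F(y),x-b\rangle+\langle F(\xi),y-b'\rangle=\mathrm{viol}(x,y).$$
Hence
$$\Lambda\le\mathrm{viol}(x,y)+\eta\,\omega(g,b)+2\eta\bar\mu+4\,\mathrm{exc}(F(y),g).$$
We finish as in (a). ∎

## 5 A polynomial-time algorithm for $q$-MUG

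Once each non-root node $X$ has a prediction $b^X$ and a field $g^X$, it remains to account for
$$\Delta=\sum_{X\ne V}\langle g^X,x|_X-b^X\rangle .$$
Storing the fields of all ancestors of a node would take $\Theta(\log^2n)$ bits. We show that a sample of $O(\log n)$ bits is enough.

### 5.1 Sampling the ancestors

Let $s=q/\eta^2$. Each non-root node $X$ has an independent *coin* $R_X\in\{0,\dots,L\}$, with $\Pr[R_X\ge t]=2^{-t}$ for $0\le t\le L$. Some nodes will be *skipped*. We put $r_X=-1$ if $X$ is skipped, and $r_X=R_X$ otherwise.

If $d_X(u)>0$, the *epoch* of $X$ for $u$ is $c=\lceil\log_2D_X(u)\rceil$. Let $t_X(u)$ be the largest integer $t$ with $2^{-t}\ge\min\{1,s\,d_X(u)/2^c\}$, and set
$$\lambda_X(u)=2^{t_X(u)}\,\mathbf 1[r_X\ge t_X(u)].$$
If $X$ is not skipped, then over the choice of $R_X$,
$$\mathbb E\,\lambda_X(u)=1,\qquad\mathrm{Var}\,\lambda_X(u)\le\frac{2^c}{s\,d_X(u)},\qquad\Pr[\lambda_X(u)>0]\le\frac{2s\,d_X(u)}{2^c}. \tag{5}$$
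Pairs with $d_X(u)=0$ play no role, and we omit them from all sums.

Epoch $c$ is *live* for $u$ at a node $P$ if $\eta D_P(u)\le2^c$. A block of a node $Z\supseteq P$ is *active* at $P$ if it contains some $u\in P$ for which $\lambda_Z(u)>0$ and the epoch of $Z$ is live at $P$. A block that is inactive at $P$ is also inactive at the descendants of $P$.

The *history* at $P$ is the sequence $(r_Z)_{Z\supseteq P}$. Its *size* is the number of active blocks plus $\sum_{Z\supseteq P}(r_Z+1)$. Let
$$M=\frac1\eta\Big(\frac{16sw(L+1)}\eta+2H\Big).$$
We skip $X$ if its history, evaluated with $r_X=-1$, has size greater than $M$. This decision depends only on the coins of the proper ancestors of $X$.

**Lemma 9.** *Every history that can occur has size at most $M+2(L+1)$. Each node is skipped with probability at most $\eta$.*

*Proof.* If $X$ is skipped, its history is no larger than that of its parent. Otherwise, its coin adds at most $2(L+1)$ to a size of at most $M$.

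Size is monotone in the values $r_Z$. By Markov's inequality, it suffices to show that the expected size at a node $P$ is at most $\eta M$ when nothing is skipped. The terms $r_Z+1$ contribute at most $2H$.

For $0\le e\le L$, let $P_e=\{u\in P:2^{e-1}<D_P(u)\le2^e\}$, and let $\nu_Z=|N(P_e)\cap Z'|$. By Lemma 3,
$$\sum_{Z\supseteq P}\nu_Z=|N(P_e)\setminus P|\le w2^e .$$
The events $\lambda_Z(u)>0$ for a fixed $Z$ are nested. So by (5) and liveness, the vertices of $P_e$ activate $B_{Z,i}$ with probability at most $8s2^i/(\eta2^e)$. They can do so only if $2^i\le\nu_Z$. Summing over $i$ and $Z$ gives at most $16sw/\eta$ for each $e$. ∎

For $u\in P$, define
$$\hat f_{P,u}=\sum_{Z\supseteq P:\ \text{epoch live at }P}\lambda_Z(u)\,g^Z_u,\qquad S_P(u)=\sum_{Z\supseteq P:\ \text{skipped}}d_Z(u),$$
$$T_{P,c}(u)=\sum_{Z\supseteq P:\ \text{epoch }c,\ \text{not skipped}}(\lambda_Z(u)-1)\,d_Z(u).$$
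When we pass from $P$ to a child $X$, we pay the *switching charge*
$$\mathrm{sw}(X)=\sum_{u\in X:\ b^X_u\ne b^P_u}\Big(\hat f_{P,u}(b^X_u)-\hat f_{P,u}(b^P_u)+12\eta D_P(u)+S_P(u)+\sum_c|T_{P,c}(u)|\Big).$$
The first two terms estimate the effect of the new prediction on the earlier fields. The other terms are penalties. In particular, the $T$-terms prevent a change from looking cheap merely because too few ancestors were sampled.

Let $\mathrm{SW}=\sum_X\mathrm{sw}(X)$ and $\Omega=\sum_X\omega(g^X,b^X)$.

**Lemma 10.** *Suppose the coins are revealed one at a time, ancestors first. Suppose also that $b^X$ and $g^X$ are chosen before $R_X$ is revealed, possibly depending on earlier coins.*

*(a) We have $\mathbb E\,\mathrm{SW}\ge\mathbb E[\Delta+7\eta\Pi-\eta\Omega]$.*

*(b) If the predictions do not depend on the coins, then $\mathbb E\,\mathrm{SW}\le\mathbb E\,\Delta+19\eta\Pi$.*

*Proof.* Fix $u$, and index all quantities by the position on its path, as in Section 3. Write $g_i=g_u^{X_i}$. The share of $u$ in $\Delta$ is $\sum_i(g_i(b_J)-g_i(b_i))$. Let $D^*$ and $S^*$ be the values of $D_j$ and $S_j$ at the last change of $u$, or zero if there is no change.

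Let $j_c$ be the first index at which epoch $c$ is not live, or $J$ if there is none, and put $\beta_c=b_{j_c}$. Every index in epoch $c$ is at most $j_c$. The $\hat f$-terms of $u$ telescope to
$$\sum_c\ \sum_{i\text{ in epoch }c}\lambda_i\big(g_i(\beta_c)-g_i(b_i)\big).$$
The difference between this sum and the share of $u$ in $\Delta$ has three parts.

1. The skipped indices contribute $-\sum_i(g_i(b_J)-g_i(b_i))$. Only indices up to the last change matter, so this is at most $S^*$ in absolute value.

2. The other indices contribute $\sum_i(g_i(\beta_c)-g_i(b_J))$, where $c$ is the epoch of $i$. If $\beta_c\ne b_J$, there is a change at or after $j_c$, and so $D_i\le2^c<\eta D^*$. This part is therefore at most $\eta D^*$ in absolute value.

3. What remains is $\sum_cU_c$, where $U_c=\sum_i(\lambda_i-1)(g_i(\beta_c)-g_i(b_i))$. This sum, and each sum over $i$ below, runs over the non-skipped indices of epoch $c$.

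*Proof of (b).* The labels $\beta_c$ and $b_i$ are fixed, and $g_i$ is chosen before its coin. Hence $\mathbb E\,U_c=0$. By Lemma 9, $\mathbb E\,S_j\le\eta D_j$, so parts 1 and 2 contribute at most $2\eta\Pi_u$ in expectation.

The $d_i$ in epoch $c$ sum to at most $2^c$. By (5), $\mathbb E|T_{j,c}|\le2^c/\sqrt s\le\eta2^c$. Also $T_{j,c}=0$ unless $2^c<2D_j$. The expected penalty at a change $j$ is thus at most $(12+1+4)\eta D_j$. This proves (b).

*Proof of (a).* Write $g_i(a)=d_i\mathbf 1[a\ne b_i]+\rho_i(a)$, and let $\omega_i=\|\rho_i\|_\infty\le d_i$. Then
$$U_c=\sum_i(\lambda_i-1)d_i\,\mathbf 1[\beta_c\ne b_i]+Q_c(\beta_c),\qquad Q_c(a)=\sum_i(\lambda_i-1)\big(\rho_i(a)-\rho_i(b_i)\big).$$
The indicator $\mathbf 1[\beta_c\ne b_i]$ vanishes at $i=j_c$, and it can differ between $i$ and $i+1$ only if $i$ is a change. By summation by parts, the first sum is at most $\sum_{\text{changes }j}|T_{j,c}|$ in absolute value.

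For each fixed $a$, the sum $Q_c(a)$ has martingale increments. By (5) and $\omega_i\le d_i$,
$$\mathbb E\sum_aQ_c(a)^2\le\frac{4q2^c}s\,\mathbb E\sum_i\omega_i .$$
Moreover, $Q_c(\beta_c)=0$ unless there is a change at or after some index of epoch $c$. In that case $2^c<2D^*$. Therefore
$$|Q_c(\beta_c)|\le\eta2^c\,\mathbf 1[2^c<2D^*]+\frac{\sum_aQ_c(a)^2}{4\eta2^c}.$$
Summing over $c$ and using $s=q/\eta^2$, we get
$$\mathbb E\sum_c|Q_c(\beta_c)|\le\mathbb E\Big[4\eta D^*+\eta\sum_{i=1}^J\omega_i\Big].$$

The $S$- and $T$-penalties cover $S^*$ and the $T$-terms above. The remaining penalty is $12\eta\Pi_u$. It covers the loss of $5\eta D^*$ and leaves at least $7\eta\Pi_u$. Summing over $u$ proves (a). ∎

### 5.2 The algorithm

A *state* $\sigma$ at a node $P$ consists of:

- the number of times that each label is to be used in $P$;
- a prediction $b^P\in\mathcal B_P$, which at a leaf must be the label prescribed by these numbers;
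- the history at $P$;
- for each active block, the member of its list that was chosen.

The state at the root has the counts $k$ and an empty history. A state determines the switching charge for any prediction at a child.

Let $M'=M+2(L+1)$. By Lemma 9, a node has at most $2^{H+M'}$ histories, and each has at most $K^{M'}$ choices of stored fields. Since $M'=O(qw\eta^{-4}\log n)$, there are $n^{(qw/\eta)^{O(w)}}$ states in all.

We now define a game. Let $P$ have children $X$ and $Y$. A *move* splits the label counts between $X$ and $Y$, chooses predictions $b\in\mathcal B_X$ and $b'\in\mathcal B_Y$, and chooses $g\in\mathcal N_X$. A prediction at a leaf must match its counts. A *reply* is a field $g'\in\mathcal N_Y$.

The move and $R_X$ determine a state $\sigma_X$. The move, the reply and $R_Y$ determine a state $\sigma_Y$. Set $W(\{u\},\sigma)=h_u(b_u)$ at the leaves, and
$$W(P,\sigma)=\min_{\text{move}}\ \max_{g'}\Big\{\mathrm{sw}(X)+\mathrm{sw}(Y)+\ell(b,b',g,g')+\mathbb E\,W(X,\sigma_X)+\mathbb E\,W(Y,\sigma_Y)\Big\}.$$
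All these values can be computed exactly, from the leaves up, within the time stated in Theorem 1.

> **Algorithm 1.** Sample the families $\mathcal B_X$, compute the lists $\mathcal N_X$ and the table $W$, and call LABEL at the root.
>
> LABEL$(P,\sigma)$:
> 1. If $P$ is a leaf, return its prediction.
> 2. Choose a move that attains $W(P,\sigma)$.
> 3. Reveal $R_X$ and set $x=$ LABEL$(X,\sigma_X)$.
> 4. Choose a reply $g'\in\mathcal N_Y$ that fits $x$.
> 5. Reveal $R_Y$ and set $y=$ LABEL$(Y,\sigma_Y)$.
> 6. Return $(x,y)$.

*Proof of Theorem 1.* The output is feasible because the label counts are split exactly. Fix the families $\mathcal B_X$, and let $W_0$ be the value at the root. The *payoff* of a play is
$$\Psi=\sum_uh_u(x_u)+\sum_P\ell_P+\mathrm{SW},$$
where $\ell_P$ is the charge $\ell$ at the internal node $P$. Let $\Lambda_P$ be the quantity from Lemma 8 at $P$. Then $\sum_P\ell_P+\Delta=\sum_P\Lambda_P$. Each edge of $G$ joins the two children of exactly one node.

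We first bound the cost of the output. The algorithm always makes a minimizing move. Its reply is chosen before $R_Y$ is revealed, so induction on the tree gives $\mathbb E\,\Psi\le W_0$. By Lemma 10(a), Lemma 8(a) and (1),
$$W_0\ge\mathbb E\Big[\sum_uh_u(x_u)+\sum_P\Lambda_P-\eta\Omega+7\eta\Pi\Big]\ge(1-9\eta)\,\mathbb E\,\mathrm{cost}(x).$$

Next we bound $W_0$. Let $x^*$ be optimal, and consider the following strategy. It splits the counts as $x^*$ does, uses the predictions that Lemma 4 gives for $x^*$, and chooses a field $g$ that fits $x^*|_Y$. Let the opponent always choose a maximizing reply. Induction gives $W_0\le\mathbb E\,\Psi$ for this play.

These predictions do not depend on the coins. Hence Lemma 10(b), Lemma 8(b) and (1) give
$$W_0\le(1+9\eta)\,\mathrm{opt}+26\eta\Pi .$$
Over the choice of the families, $\mathbb E\,\Pi\le96\,\mathrm{opt}$ by Lemma 4. Combining the two bounds,
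$$\mathbb E\,\mathrm{cost}(x)\le\frac{1+2505\eta}{1-9\eta}\,\mathrm{opt}\le(1+\varepsilon)\,\mathrm{opt}.\qquad∎$$

## 6 Conclusions

We gave a polynomial-time approximation scheme, with error relative to the minimum, for Unique Games with vertex costs and cardinality constraints on graphs of bounded mim-width. A fully polynomial scheme is impossible unless $\mathrm{NP}\subseteq\mathrm{BPP}$, since Min-UnCut is NP-hard on interval graphs [1].

Our algorithm is randomized, its exponent is large, and for general graphs of bounded mim-width it needs a decomposition as input. We do not know whether the exponent can be made independent of $\varepsilon$, or whether the decomposition can be dispensed with.
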